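\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbS}{\mathbb{S}}
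\newcommand{\detgr}{{\det}_{\mathrm{gr}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Eul}{Eul}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Descent, the Dirac inequality, and the Fried conjecture]{Parabolic descent, the Dirac inequality, and the Fried conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem relating the analytic torsion of a closed odd dimensional locally symmetric reductive manifold to the behavior at zero of its Ruelle dynamical zeta function. The theorem is obtained in its full generality. The proof does not use Bismut's orbital integral formula, the classification of simple Lie algebras, or any classification of unitary representations.
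\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shen \cite{S18} proved the conjecture of Fried \cite{F87} for closed locally symmetric reductive manifolds: for an acyclic unitarily flat vector bundle, the Ruelle zeta function is regular at zero, and its value there is the square of the analytic torsion. Our aim is to derive his theorem by a short argument from classical results.

We begin with the two sides of the identity. We then describe the earlier proofs and ours.

\subsection{The analytic torsion}
Let $G$ be a linear connected real reductive group, that is, a closed connected group of real matrices stable under transpose. Denote by $\theta$ the Cartan involution, by $K$ its fixed group, which is compact and connected, and by $\fg=\fp\oplus\fk$ the Cartan decomposition. Fix a symmetric bilinear form $B$ on $\fg$, invariant under $G$ and $\theta$, positive definite on $\fp$ and negative definite on $\fk$. It makes $X=G/K$ a symmetric space of nonpositive curvature.

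Let $\Gamma\subset G$ be a discrete, torsion-free, cocompact subgroup, and put $Z=\Gamma\backslash X$. \emph{We always assume that $\dim Z=\dim\fp$ is odd.} A representation $\rho:\Gamma\to\mathrm U(r)$ defines a unitarily flat bundle $F$ on $Z$, with Hodge Laplacian $\Box^Z$. The analytic torsion is
\begin{equation}
T(F)=\prod_{i=1}^{\dim Z}\det\big(\Box^Z|_{\Omega^i(Z,F)}\big)^{(-1)^ii/2},
\end{equation}
where $\det$ is the zeta regularized product of the nonzero eigenvalues.

\subsection{The dynamical zeta function}
For a nontrivial conjugacy class $[\gamma]$ of $\Gamma$, the closed geodesics in the free homotopy class $[\gamma]$ have a common length $\ell_{[\gamma]}>0$ and form a closed manifold $B_{[\gamma]}$. The circle acts locally freely on $B_{[\gamma]}$ by rotation. Let $m_{[\gamma]}$ be the order of the kernel of this action, and let $\chi_{\rm orb}$ be the orbifold Euler characteristic. Following Fried, set
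\begin{equation}\label{eq:R}
R_\rho(\sigma)=\exp\bigg(\sum_{[\gamma]\neq1}\Tr[\rho(\gamma)]\,\frac{\chi_{\rm orb}(\bbS^1\backslash B_{[\gamma]})}{m_{[\gamma]}}\,e^{-\sigma\ell_{[\gamma]}}\bigg).
\end{equation}

\subsection{The main result}
In Section \ref{sec:E} we define virtual representations $E_s$ of $K$, indexed by $s\in\bR$ and zero for all but finitely many $s$. Let $r_s\in\bZ$ be the virtual dimension of the kernel of the Casimir operator on the bundle over $Z$ associated with $E_s$ and $\rho$. Put
\begin{equation}\label{eq:Cr}
C_\rho=\prod_{s>0}(-4s^2)^{-r_s}\in\bR^*,\qquad r_\rho=-2\sum_{s\geq0}r_s\in\bZ.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{S18}}]\label{thm:main}
The series in \eqref{eq:R} converges absolutely for $\Re(\sigma)\gg1$, and the holomorphic function $R_\rho$ that it defines has a meromorphic continuation to $\bC$. As $\sigma\to0$,
\begin{equation}\label{eq:main}
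R_\rho(\sigma)=C_\rho T(F)^2\sigma^{r_\rho}+\cO(\sigma^{r_\rho+1}).
\end{equation}
If $H^\bullet(Z,F)=0$, then $C_\rho=1$ and $r_\rho=0$, and hence $R_\rho(0)=T(F)^2$.
\end{thm}

\subsection{Earlier proofs}
Fried \cite{F86} treated hyperbolic manifolds. Moscovici and Stanton \cite{MS91} introduced the strategy in higher rank, which we also follow: write $R_\rho$ as a product of Selberg zeta functions, and identify these with determinants by the trace formula. They settled the case where the fundamental rank $\delta(G)=\operatorname{rk}_\bC G-\operatorname{rk}_\bC K$ is not $1$. For $\delta(G)=1$ their argument had a gap, which Shen filled; see also their comments in \cite[\S0]{MS18}.

In the main case, where $\delta(G)=1$ and the center of $G$ is compact, the proof in \cite{S18} has three steps.
\begin{enumerate}
\item Certain representations of a subgroup of $K$ are lifted to virtual representations of $K$. This uses the classification of real simple Lie algebras.
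\item Orbital integrals are evaluated by Bismut's formula \cite{B11}, followed by a computation with characteristic forms on an auxiliary Hermitian symmetric space.
\item For acyclic $F$, the multiplicities are shown to vanish. This uses the Hecht--Schmid character formula \cite{HS} and the classification theorems of Vogan--Zuckerman \cite{VZ}, Vogan \cite{V} and Salamanca-Riba \cite{Sa}.
\end{enumerate}
Shen later proved the lifting in (1) without classification \cite{S20}, and recast the construction in terms of Dirac cohomology \cite{S21}. Both papers still rest on Bismut's formula and on \cite{VZ,V,Sa}.

\subsection{The present proof}
We replace the three steps as follows.

First, to a unit vector $a\in\fp$ and an element $k\in K$ fixing it we attach an explicit determinant, and observe that it does not depend on $a$ (Lemma \ref{lem:indep}). It is therefore a class function on $K$. Its coefficients are the characters of the $E_s$, and they have the required form on the stabilizer of \emph{every} $a$. As a result, all closed geodesics are handled by one computation, whatever $\delta(G)$ and the center may be.

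Second, integration over a nilpotent subgroup turns the heat kernel of $G$ into that of a Levi subgroup. This reduces the orbital integrals to the local Lefschetz formula for the de Rham complex. The contribution of the identity follows by differentiating the result.

Third, the $K$-types in $E_s$ are unitarily small. We show that for such a $K$-type, either the Casimir operator is positive, or the $K$-type occurs in $\Lambda^\bullet(\fp_\bC^*)$ (Theorem \ref{thm:small}). In the second case its kernel consists of harmonic forms. So acyclicity gives $r_s=0$, and we never decompose $L^2(\Gamma\backslash G)$.

The descent in the second step is Harish-Chandra's. Its use for geometric zeta functions, together with Euler--Poincar\'e functions and $\fn$-cohomology, goes back to \cite{MS91} and to Deitmar \cite{De}. The lifting argument is in the spirit of \cite{S20}. Unitarily small $K$-types are due to Salamanca-Riba and Vogan \cite{SV}, and the inequality behind Theorem \ref{thm:small} is Dong's bound on their spin norm \cite[Section 4]{Do}. We reprove that bound because we need its equality case. To our knowledge, the uniform treatment based on Lemma \ref{lem:indep} and the application of small $K$-types to the Fried conjecture are new.

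Besides the standard material of Section \ref{sec:heat}, we quote Kostant's theorem on $\fn$-cohomology, Kuga's lemma, the local Lefschetz formula, Harish-Chandra's limit formula, Parthasarathy's formula for the Dirac operator, and the Parthasarathy--Ranga Rao--Varadarajan theorem. Each is stated where it is used. We use no result of \cite{S18,S20,S21,MS91}.

\subsection{The organization of the article}
Section \ref{sec:heat} recalls heat kernels and the trace formula. Section \ref{sec:E} constructs the $E_s$, and Section \ref{sec:orb} computes their orbital integrals. The continuation of $R_\rho$ and \eqref{eq:main} are proved in Section \ref{sec:zeta}. The acyclic case is completed in Section \ref{sec:acyclic}.

We write $R(K)$ for the complex representation ring, $\Str$ for the supertrace, and $[\,,]$ for the supercommutator. Exterior algebras and cohomology groups are $\bZ_2$-graded by degree. We put
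\[
\varphi_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}.
\]

\section{Heat kernels and the trace formula}\label{sec:heat}

This section fixes normalizations and collects standard facts. Subsection \ref{ss:heat} concerns heat kernels, and Subsection \ref{ss:trace} the trace formula and determinants.

\subsection{Heat kernels}\label{ss:heat}
We call a closed subgroup $G'\subset G$ reductive if $G'=\exp(\fp')K'$, where $\fp'=\fg'\cap\fp$ and $K'=G'\cap K$. It need not be connected. The centralizer $G'_u$ of an element $u$ of $\fp'$ or of $K'$ is again reductive. The Haar measure on $G'$ will always be the product of the Riemannian volume of $X'=G'/K'$ and the probability measure on $K'$. Let $o\in X'$ be the base point, and put $|g|=d(o,go)$.

If $(e_i)$ and $(e'_j)$ are orthonormal bases of $(\fp',B)$ and $(\fk',-B)$, the Casimir element is
\[
C^{\fg'}=-\sum_ie_i^2+\sum_je_j'^2.
\]
Let $\tau$ be a finite dimensional unitary representation of $K'$. Sections of the associated bundle on $X'$ are functions $v$ on $G'$ with $v(gk)=\tau(k)^{-1}v(g)$. On them, $C^{\fg'}$ is the Bochner Laplacian plus a parallel self-adjoint endomorphism. Write
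\[
\big(e^{-tC^{\fg'}}v\big)(g)=\int_{G'}p_t^{G',\tau}(g^{-1}g')v(g')\,dg',\qquad f_t^{G',\tau}=\Tr\big[p_t^{G',\tau}\big],
\]
where $p_t^{G',\tau}(kgk')=\tau(k)p_t^{G',\tau}(g)\tau(k')$. The function $f_t^{G',\tau}$ is invariant under conjugation by $K'$. It is additive in $\tau$, so it is defined for $\tau\in R(K')$.

Since $X'$ has bounded geometry, the following hold (see \cite[\S2]{BM}, \cite{CGT,HSU,Dod}).
\begin{enumerate}
\item[(H1)] For $t$ bounded, $p_t^{G',\tau}$ and each of its derivatives are $\cO(t^{-\nu}e^{-c|g|^2/t})$ for some $\nu$ and some $c>0$. For $p_t^{G',\tau}$ itself, $\nu=\dim X'/2$.
\item[(H2)] For some $c$ and all $t>0$, we have $\|p_t^{G',\tau}\|\leq e^{ct}p_t^{G',\mathbf 1}$.
\item[(H3)] A bounded solution of the heat equation on $[0,t_0]\times X'$ is obtained from its initial value by applying $e^{-tC^{\fg'}}$.
\end{enumerate}
Let $\cS(G')$ be the convolution algebra of smooth functions whose left and right derivatives of all orders decay faster than every exponential of $|g|$. By (H1), the coefficients of $p_t^{G',\tau}$ lie in $\cS(G')$.

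\subsection{The trace formula and determinants}\label{ss:trace}
Each $\gamma\in\Gamma-\{1\}$ is conjugate in $G$ to an element
\begin{equation}\label{eq:gamma}
e^{\ell a}k,\qquad \ell>0,\quad a\in\fp,\quad |a|=1,\quad k\in K,\quad \Ad(k)a=a,
\end{equation}
with $\ell=\ell_{[\gamma]}$. We perform this conjugation tacitly. The centralizer $G_\gamma=G_a\cap G_k$ is reductive. If $X_\gamma$ is its symmetric space, then $B_{[\gamma]}\simeq(\Gamma\cap G_\gamma)\backslash X_\gamma$ \cite[Proposition 5.15]{DKV}. The orbital integral of a function $f$ is
\[
O^G_\gamma(f)=\int_{G_\gamma\backslash G}f(g^{-1}\gamma g)\,dg.
\]

Let $C^{Z,\tau}$ be the Casimir operator on the bundle over $Z$ associated with a representation $\tau$ of $K$, twisted by $F$. For $\tau=\Lambda^i(\fp^*_\bC)$ it is $\Box^Z|_{\Omega^i(Z,F)}$, by Kuga's lemma \cite[II.2.5]{BW}. The Selberg trace formula reads
\begin{equation}\label{eq:selberg}
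\Tr\big[e^{-tC^{Z,\tau}}\big]=r\vol(Z)f_t^{G,\tau}(1)+\sum_{[\gamma]\neq1}\Tr[\rho(\gamma)]\vol(B_{[\gamma]})\,O_\gamma^G\big(f_t^{G,\tau}\big).
\end{equation}
By (H2), and by \eqref{eq:selberg} for trivial $\tau$ and $\rho$, the sum converges absolutely, and there is $c>0$ such that
\begin{equation}\label{eq:abs}
\sum_{[\gamma]\neq1}\vol(B_{[\gamma]})\big|O_\gamma^G\big(f_t^{G,\tau}\big)\big|\leq ce^{ct}\qquad(t\geq1).
\end{equation}
Both statements extend to $\tau\in R(K)$, with a supertrace in \eqref{eq:selberg}.

For real $u\gg1$, the determinant is defined by
\[
\log\det(C^{Z,\tau}+u)=-\partial_w|_{w=0}\Tr\big[(C^{Z,\tau}+u)^{-w}\big].
\]
It extends to an entire function of $u$, whose order of vanishing at $u$ is $\dim\ker(C^{Z,\tau}+u)$. If $C^{Z,\tau}\geq0$, its leading coefficient at $0$ is $\det(C^{Z,\tau})$ \cite{Vo}. For $\tau=\tau^+-\tau^-\in R(K)$, we denote by $\detgr(C^{Z,\tau}+u)$ the quotient of the determinants for $\tau^+$ and $\tau^-$.

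\section{A family of virtual representations of $K$}\label{sec:E}

Here we construct the $E_s$. In Subsection \ref{ss:a} we attach a Levi subgroup and its representations $\eta_s$ to a unit vector of $\fp$. In Subsection \ref{ss:lift} we show that a single family in $R(K)$ accounts for all unit vectors.

\subsection{The groups attached to a unit vector}\label{ss:a}
Let $a\in\fp$ be any unit vector, and let $a^\perp$ be its orthogonal complement in $\fp$. Put
\[
L=G_a,\qquad K_M=K\cap L,\qquad \fp_\fm=\fl\cap a^\perp,\qquad M=\exp(\fp_\fm)K_M.
\]
Then $M$ is reductive and $L=e^{\bR a}\times M$. Write $X_M=M/K_M$. Let $\fn$ be the sum of the eigenspaces of $\ad a$ with positive eigenvalue, so that $\fg=\fl\oplus\fn\oplus\theta\fn$. It is possible that $\fn=0$.

For $l\in L$, set
\[
\xi(l)=\big|\det\Ad(l)|_\fn\big|^{1/2},\qquad D(l)=\xi(l)\det\big(1-\Ad(l^{-1})\big)|_\fn.
\]
The differential of the character $\xi$ is $B$-dual to a central element $\varrho_\fn$ of $\fl$, which lies in $\fp$. For $k\in K_M$ and $x\in\bR$,
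\begin{equation}\label{eq:D}
D(e^{xa}k)=\det\big(e^{x\ad a/2}-e^{-x\ad a/2}\Ad(k)\big)\big|_\fn,
\end{equation}
where transposition has been used to replace $k^{-1}$ by $k$. This is positive for $x>0$.

Consider the $\bZ_2$-graded representation $\eta=H^\bullet(\fn,\bC)\otimes\xi$ of $L$. On $\Lambda^\bullet(\fn_\bC^*)\otimes\xi$, the form $-B(\cdot,\theta\cdot)$ induces an \emph{admissible} metric: $K_M$ acts unitarily, and $\fl\cap\fp$ acts by self-adjoint operators. The subquotient $\eta$ inherits such a metric. Hence $\eta=\bigoplus_{s\in\bR}\eta_s$, where $a$ acts on $\eta_s$ by $s$, and each $\eta_s$ is a graded representation of $M$ with an admissible metric. By the Euler--Poincar\'e principle,
\begin{equation}\label{eq:Deta}
D(e^{xa}k)=\sum_se^{sx}\Str[\eta_s(k)].
\end{equation}

Choose a Cartan subalgebra of $\fl_\bC$, and positive roots of $\fg_\bC$ that include the roots in $\fn_\bC$. The half sums of positive roots satisfy $\varrho_\fg=\varrho_\fl+\varrho_\fn$, and the two summands are orthogonal. Kostant's theorem \cite[Theorem 5.14]{Ko} says that every highest weight of $\fl_\bC$ in $H^\bullet(\fn,\bC)$ has the form $w\varrho_\fg-\varrho_\fg$, with $w$ in the Weyl group of $\fg_\bC$. So the highest weights of $\eta$ have the form $w\varrho_\fg-\varrho_\fl$, and $C^\fl$ acts on $\eta$ by $|\varrho_\fl|^2-|\varrho_\fg|^2=-|\varrho_\fn|^2$. As $C^\fl=-a^2+C^\fm$, we get
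\begin{equation}\label{eq:kostant}
\eta_s(C^\fm)=s^2-|\varrho_\fn|^2.
\end{equation}

\subsection{The representations $E_s$}\label{ss:lift}
Let $|\ad a|$ be the nonnegative square root of $(\ad a)^2|_\fp$. It preserves $a^\perp$ and commutes with $K_M$. For $k\in K_M$ and $x\in\bR$, define
\begin{equation}\label{eq:Phi}
\Phi_a(k,x)=\det\big(e^{x|\ad a|/2}-e^{-x|\ad a|/2}\Ad(k)\big)\big|_{a^\perp}.
\end{equation}
The map $Y\mapsto Y-\theta Y$ is a $K_M$-isomorphism from $\fn$ onto the orthogonal complement of $\fp_\fm$ in $a^\perp$, and it carries $\ad a$ to $|\ad a|$. By \eqref{eq:D},
\begin{equation}\label{eq:PhiD}
\Phi_a(k,x)=\det\big(1-\Ad(k)\big)|_{\fp_\fm}\;D(e^{xa}k).
\end{equation}

For $k\in K$, denote by $\fp^k$ and $\fk^k$ the subspaces fixed by $\Ad(k)$. Since $K$ is connected and $\dim\fp$ is odd, $\fp^k\neq0$.

\begin{lem}\label{lem:indep}
For $k\in K$, the number $\Phi_a(k,x)$ is the same for all unit vectors $a\in\fp^k$.
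\end{lem}
\begin{proof}
By \eqref{eq:PhiD}, $\Phi_a(k,x)$ vanishes unless the centralizer of $a$ in $\fp^k$ is $\bR a$. So we may assume that some unit vector $a\in\fp^k$ has this property.

Let $a'\in\fp^k$ be another unit vector. Moving $a'$ by the centralizer of $k$ in $K$ does not change $\Phi_{a'}(k,x)$. We may thus assume that $B(\cdot,a)$ attains its maximum on this compact orbit at $a'$. Then $B(Y,[a',a])=B([Y,a'],a)=0$ for all $Y\in\fk^k$. Since $[a',a]\in\fk^k$, we get $[a',a]=0$, so $a'=\pm a$. Finally, $\Phi_{-a}=\Phi_a$ by \eqref{eq:Phi}.
\end{proof}

Fix a maximal torus $T\subset K$, with Lie algebra $\ft$ and Weyl group $W$. Let $\fb\subset\fp$ be the subspace fixed by $T$. Then $\fb\oplus\ft$ is a fundamental Cartan subalgebra of $\fg$, and $\dim\fb=\delta(G)$ is odd.

\begin{prop}\label{prop:E}
There are $E_s\in R(K)$, $s\in\bR$, all but finitely many zero, with the following properties.
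\begin{enumerate}
\item For every unit vector $a\in\fp$, we have $E_s|_{K_M}=\Lambda^\bullet(\fp_{\fm}^*)\otimes\eta_s$ in $R(K_M)$.
\item We have $E_{-s}=E_s$ and $\sum_sE_s=\sum_i(-1)^{i-1}i\,\Lambda^i(\fp^*_\bC)$.
\item Every weight that occurs in the character of $E_s$ is a weight of $\Lambda^\bullet(\fp_\bC)$.
\item If $\dim\fb>1$, all the $E_s$ are zero.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:indep}, the $\Phi_a$ define a class function $\Phi(\cdot,x)$ on $K$. To compute it on $T$, take $a\in\fb$ and diagonalize $T$ and $|\ad a|$ simultaneously on $a^\perp\otimes\bC$. This gives
\[
\Phi(\cdot,x)|_T=\prod_j\big(e^{x\lambda_j/2}-e^{-x\lambda_j/2}e^{\beta_j}\big)=\sum_se^{sx}\phi_s,
\]
where the $\beta_j$ are the weights of $a^\perp\otimes\bC$. Each $\phi_s$ is an integral combination of characters of $T$ that occur in $\Lambda^\bullet(\fp_\bC)$. The functions $e^{sx}$ are linearly independent, so each $\phi_s$ is $W$-invariant. As $R(K)=R(T)^W$ \cite[VI.2.1]{BtD}, $\phi_s$ comes from a unique $E_s\in R(K)$. Every element of $K$ is conjugate into $T$, so on all of $K$,
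\begin{equation}\label{eq:defE}
\Phi(k,x)=\sum_se^{sx}\Str[E_s(k)].
\end{equation}
This proves (3). If $\dim\fb>1$, one factor in the product has $\lambda_j=0$ and $\beta_j=0$, which gives (4). Comparing \eqref{eq:defE} with \eqref{eq:Deta} and \eqref{eq:PhiD} gives (1).

On $a^\perp$ we have $\det(-\Ad(k))=1$. Multiply the operator in \eqref{eq:Phi} by $-\Ad(k^{-1})$ and transpose. The result is $\Phi(k,x)=\Phi(k,-x)$, so $E_{-s}=E_s$. Lastly,
\[
\Phi(k,0)=\det\big(1-\Ad(k)\big)|_{a^\perp}=-\partial_y|_{y=1}\det\big(1-y\Ad(k)\big)|_\fp,
\]
which is the character of $\sum_i(-1)^{i-1}i\,\Lambda^i(\fp_\bC^*)$.
\end{proof}

\section{The orbital integrals}\label{sec:orb}

We now compute the geometric side of \eqref{eq:selberg} for $\tau=E_s$. Subsection \ref{ss:descent} passes from $G$ to $M$, and Subsection \ref{ss:GB} evaluates the integral on $M$. Subsection \ref{ss:eval} combines the two and treats the identity element.

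Throughout, $\gamma=e^{\ell a}k$ is any element of $G$ of the form \eqref{eq:gamma}, and we use the notation of Subsection \ref{ss:a}. Then $G_\gamma=e^{\bR a}\times M_k$. The group $M_k$ acts transitively on the fixed set $X_M^k$ of $k$ in $X_M$, and $X_\gamma=\bR\times X_M^k$.

By nonpositive curvature, $d(y,ky)\geq c\,d(y,X_M^k)$ on $X_M$ for some $c>0$. Since volumes grow at most exponentially,
\[
O_k^M(f)=\int_{M_k\backslash M}f(h^{-1}kh)\,dh
\]
is a continuous linear form on $\cS(M)$. It is invariant under conjugation.

\subsection{Descent}\label{ss:descent}

\begin{prop}\label{prop:descent}
For $\tau\in R(K)$ and $t>0$,
\[
O_\gamma^G\big(f_t^{G,\tau}\big)=\frac{e^{-t|\varrho_\fn|^2}\varphi_t(\ell)}{D(\gamma)}\,O_k^M\big(f_t^{M,\tau|_{K_M}}\big).
\]
\end{prop}
\begin{proof}
We may take $\tau$ to be a representation. Put $N=\exp\fn$. Then $G=LNK$ and $LN\cap K=K_M$. Normalize the Haar measure of $N$ so that $dg=dl\,dn\,dk'$ for $g=lnk'$ \cite[Proposition 8.44]{Kn02}. We first prove that
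\begin{equation}\label{eq:abel}
\xi(l)\int_Np_t^{G,\tau}(ln)\,dn=e^{-t|\varrho_\fn|^2}p_t^{L,\tau|_{K_M}}(l).
\end{equation}

A section $v$ on $L/K_M$ extends to an $N$-invariant section on $X$ by
\[
\widetilde v(lnk')=\xi(l)\tau(k')^{-1}v(l).
\]
Let $(Y_i)$ and $(\overline Y_i)$ be $B$-dual bases of $\fn$ and $\theta\fn$. Then $\sum_i[Y_i,\overline Y_i]=2\varrho_\fn$, and so
\[
C^\fg=C^\fl+2\varrho_\fn-2\sum_iY_i\overline Y_i.
\]
The terms $Y_i\overline Y_i\widetilde v$ vanish on $L$, because $L$ normalizes $N$ and $\widetilde v$ is left $N$-invariant. Moreover, $(C^\fl+2\varrho_\fn)(\xi v)=\xi\,(C^\fl+|\varrho_\fn|^2)v$. Thus $v\mapsto\widetilde v$ intertwines $C^\fl+|\varrho_\fn|^2$ with $C^\fg$.

Let $v$ be smooth with compact support, and put $v_t=e^{-t(C^\fl+|\varrho_\fn|^2)}v$. Then $\widetilde{v_t}$ solves the heat equation on $X$, and by (H1) it is bounded for bounded $t$. By (H3), $\widetilde{v_t}=e^{-tC^\fg}\widetilde v$. At $g=1$, this says that the two sides of \eqref{eq:abel} have the same integral against $v$. Both sides are continuous and have the same right $K_M$-equivariance, so \eqref{eq:abel} follows.

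Let $\gamma'$ be conjugate to $\gamma$ in $L$. The map $n\mapsto\gamma'^{-1}n^{-1}\gamma'n$ is a diffeomorphism of $N$ with constant Jacobian $D(\gamma)/\xi(\gamma)$ \cite[Lemma 10.16]{Kn86}. For $f=f_t^{G,\tau}$, we obtain
\begin{align*}
O^G_\gamma(f)&=\int_{G_\gamma\backslash L}\int_Nf(n^{-1}l^{-1}\gamma ln)\,dn\,dl
=\frac{\xi(\gamma)}{D(\gamma)}\int_{G_\gamma\backslash L}\int_Nf(l^{-1}\gamma l\,n)\,dn\,dl\\
&=\frac{e^{-t|\varrho_\fn|^2}}{D(\gamma)}\int_{G_\gamma\backslash L}f_t^{L,\tau|_{K_M}}(l^{-1}\gamma l)\,dl.
\end{align*}
Since $L=e^{\bR a}\times M$, we have $f_t^{L,\tau|_{K_M}}(e^{xa}h)=\varphi_t(x)f_t^{M,\tau|_{K_M}}(h)$ for $h\in M$. This gives the formula. For trivial $\tau$, all integrands are positive and the result is finite. By (H2), the integrals converge absolutely for every $\tau$.
\end{proof}

\subsection{A Gauss--Bonnet formula}\label{ss:GB}
For a symmetric space $Y$, let $\Eul(Y)$ be the ratio of its Euler form to its Riemannian volume. It is a constant, equal to $1$ for a point and to $0$ in odd dimension. The following is a form of the classical formula for orbital integrals of Euler--Poincar\'e functions (compare \cite[Section 7.8]{B11} and \cite{De}). We give a proof that allows $M$ to be disconnected.

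\begin{prop}\label{prop:GB}
Let $\zeta$ be a finite dimensional representation of $M$ with an admissible metric, on which $C^\fm$ acts by a scalar $c$. For $k\in K_M$ and $t>0$,
\[
O_k^M\big(f_t^{M,\Lambda^\bullet(\fp_\fm^*)\otimes\zeta}\big)=e^{-ct}\Tr[\zeta(k)]\Eul(X_M^k).
\]
\end{prop}
\begin{proof}
Let $M$ act diagonally on the de Rham complex $(\Omega^\bullet(X_M)\otimes\zeta,d)$. The substitution $v(h)\mapsto\zeta(h)^{-1}v(h)$ identifies this complex with the sections associated with $\Lambda^\bullet(\fp_\fm^*)\otimes\zeta|_{K_M}$.

We compare two invariant Laplacians $\Box_i=[d,\delta_i]$, $i=0,1$. Here $\delta_0=d^*\otimes1$ is the untwisted codifferential, and $\delta_1$ is the adjoint of $d$ for the invariant metric induced by the admissible one. Both Laplacians commute with $d$. Kuga's lemma \cite[II.2.5]{BW} states that $\Box_1=C^\fm-c$. Under the above substitution, $e^{-t\Box_0}$ has the kernel $p_t^{M,\Lambda^\bullet(\fp_\fm^*)}(h)\otimes\zeta(h)$.

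Let $\cA$ be the algebra of invariant operators $A$ whose kernel $q_A$ has coefficients in $\cS(M)$. It contains both heat operators, and is stable under composition with invariant differential operators. Set
\[
\Str^{[k]}[A]=O_k^M(\Str[q_A]).
\]
As $O_k^M$ is invariant under conjugation, it takes the same value on $f*f'$ and $f'*f$, where $f\in\cS(M)$ and $f'$ is a compactly supported distribution. The operator $d$ is convolution by a matrix of such distributions. Hence $\Str^{[k]}\big[[d,A]\big]=0$ for $A\in\cA$.

Consider $I(t,t')=\Str^{[k]}[e^{-t\Box_1}e^{-t'\Box_0}]$ for $t,t'>0$. Then
\[
\partial_tI=-\Str^{[k]}\big[[d,\delta_1e^{-t\Box_1}e^{-t'\Box_0}]\big]=0,\qquad
\partial_{t'}I=-\Str^{[k]}\big[[d,e^{-t\Box_1}\delta_0e^{-t'\Box_0}]\big]=0.
\]
By (H1), the heat operators are approximate identities in $\cA$. Letting either variable tend to zero, we find that for all $t,t'>0$,
\begin{equation}\label{eq:MS}
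\Str^{[k]}\big[e^{-t\Box_1}\big]=\Str^{[k]}\big[e^{-t'\Box_0}\big]=\Tr[\zeta(k)]\,O_k^M\big(f_{t'}^{M,\Lambda^\bullet(\fp_\fm^*)}\big).
\end{equation}

It remains to let $t'\to0$. Let $\Box$ be the untwisted Hodge Laplacian of $X_M$. The pointwise supertrace of $ke^{-t'\Box}$ at $ho\in X_M$ is $f_{t'}^{M,\Lambda^\bullet(\fp_\fm^*)}(h^{-1}kh)$. The orthogonal projection $X_M\to X_M^k$ is $M_k$-equivariant. So integrating this density along the fibers gives the last orbital integral in \eqref{eq:MS}, times the volume density of $X_M^k$.

The local Lefschetz formula (\cite{Gi}, \cite[Theorem 6.16]{BGV}) states that, for an isometry $k$, the integral of the pointwise supertrace of $ke^{-t'\Box}$ along the fibers of a tubular neighborhood of the fixed set tends to the Euler form of the fixed set.\footnote{In \cite{BGV} the manifold $Y$ has even dimension and $k$ preserves the orientation. The general case follows. If $\dim Y^k$ is even and $\dim Y$ is odd, use $(Y\times\bR,k\times(-1))$; the factor $(\bR,-1)$ contributes $1$. If $\dim Y^k$ is odd, use $(Y\times Y,k\times k)$ to see that the square of the integral tends to $0$.} This statement is local, and by (H1) the complement of the neighborhood contributes nothing in the limit. Therefore \eqref{eq:MS} equals $\Tr[\zeta(k)]\Eul(X_M^k)$. Since $C^\fm=\Box_1+c$, the proposition follows.
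\end{proof}

\subsection{The orbital integrals of $E_s$}\label{ss:eval}

\begin{thm}\label{thm:orb}
Let $s\in\bR$. For every $\gamma=e^{\ell a}k$ as in \eqref{eq:gamma} and every $t>0$,
\begin{equation}\label{eq:orb}
O_\gamma^G\big(f_t^{G,E_s}\big)=e^{-ts^2}\varphi_t(\ell)\Eul(X_M^k)\,\frac{\Str[\eta_s(k)]}{D(\gamma)}.
\end{equation}
Moreover, there are finitely many constants $c_{s,j}$, $j=0,1,\dots$, such that
\begin{equation}\label{eq:id}
f_t^{G,E_s}(1)=e^{-ts^2}\sum_jc_{s,j}\,t^{-j-1/2}.
\end{equation}
\end{thm}
\begin{proof}
Combine Proposition \ref{prop:descent} with Proposition \ref{prop:E}(1), and apply Proposition \ref{prop:GB} to the even and odd parts of $\eta_s$. With \eqref{eq:kostant}, this gives \eqref{eq:orb}.

For \eqref{eq:id}, Proposition \ref{prop:E}(4) lets us assume that $\fb=\bR a$. Put $\fh=\fb\oplus\ft$ and $H=e^\fb T$. Choose positive roots of $(\fg_\bC,\fh_\bC)$ that include those in $\fn_\bC$. Since $H$ is a fundamental Cartan subgroup, Harish-Chandra's limit formula \cite[\S17 and Theorem 37.1]{HC} applies. It provides a differential operator $\varpi$ on $\fh$ with constant coefficients such that, for all $f$ in Harish-Chandra's Schwartz space, and in particular for $f\in\cS(G)$,
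\[
f(1)=\lim_{Y\to0}\varpi\bigg[\prod_{\alpha>0}\big(e^{\alpha(Y)/2}-e^{-\alpha(Y)/2}\big)\int_{H\backslash G}f(g^{-1}e^Yg)\,dg\bigg].
\]
The limit is taken through regular elements $Y\in\fh$.

Let $Y=xa+Y_0$ be small and regular, with $x>0$ and $Y_0\in\ft$. The centralizer of $e^Y$ is $H$, so for $k=e^{Y_0}$ the space $X_M^k$ is a point. The product over the roots in $\fn_\bC$ equals $D(e^Y)$, and the other positive roots vanish on $a$. By \eqref{eq:orb}, for $f=f_t^{G,E_s}$ the expression in brackets is
\[
e^{-ts^2}\varphi_t(x)\psi_s(Y_0),
\]
where $\psi_s$ is analytic on $\ft$ and independent of $t$ and $x$. So $e^{ts^2}f_t^{G,E_s}(1)$ is a linear combination, with coefficients independent of $t$, of derivatives of $\varphi_t$ at $0$. The odd derivatives vanish, and the derivative of order $2j$ is a multiple of $t^{-j-1/2}$.
\end{proof}

\section{The Ruelle zeta function}\label{sec:zeta}

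In this section we prove all of Theorem \ref{thm:main} except its last assertion. Subsection \ref{ss:det} expresses $R_\rho$ through determinants, and Subsection \ref{ss:zero} reads off the behavior at zero. We abbreviate $C^{Z,E_s}$ to $C_s$.

\subsection{A product formula}\label{ss:det}
Let $\gamma\in\Gamma-\{1\}$ be written as in \eqref{eq:gamma}. We first recall the usual expression for its weight in \eqref{eq:R} (compare \cite[Proposition 5.1]{S18}). The circle $\bR/\ell\bZ$ acts on $B_{[\gamma]}$ through the translations of the first factor of $X_\gamma=\bR\times X_M^k$, and a generic orbit has length $\ell/m_{[\gamma]}$. So the orbifold $\bbS^1\backslash B_{[\gamma]}$ is locally modeled on $X_M^k$ and has volume $m_{[\gamma]}\vol(B_{[\gamma]})/\ell$. The Gauss--Bonnet theorem for orbifolds \cite{Sat} gives
\begin{equation}\label{eq:chi}
\frac{\chi_{\rm orb}(\bbS^1\backslash B_{[\gamma]})}{m_{[\gamma]}}=\frac{\vol(B_{[\gamma]})}{\ell}\Eul(X_M^k).
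\end{equation}

Put
\[
w_s(\gamma)=\frac{\chi_{\rm orb}(\bbS^1\backslash B_{[\gamma]})}{m_{[\gamma]}}\,\frac{\Str[\eta_s(k)]}{D(\gamma)}.
\]
By \eqref{eq:orb}, \eqref{eq:chi} and \eqref{eq:Deta},
\begin{gather}
\vol(B_{[\gamma]})\,O_\gamma^G\big(f_t^{G,E_s}\big)=e^{-ts^2}w_s(\gamma)\,\ell\,\varphi_t(\ell),\label{eq:w1}\\
\sum_se^{s\ell}w_s(\gamma)=\frac{\chi_{\rm orb}(\bbS^1\backslash B_{[\gamma]})}{m_{[\gamma]}}.\label{eq:w2}
\end{gather}
By \eqref{eq:w1}, $w_s=0$ whenever $E_s=0$. Hence only a fixed finite set of values of $s$ enters below.

Define the odd polynomials
\[
P_s(z)=r\vol(Z)\sum_jc_{s,j}\,\Gamma(-j-\tfrac12)\,z^{2j+1}.
\]
Since $E_{-s}=E_s$, equation \eqref{eq:id} gives $P_{-s}=P_s$.

\begin{thm}\label{thm:product}
The series in \eqref{eq:R} converges absolutely for $\Re(\sigma)\gg1$, and
\begin{equation}\label{eq:product}
R_\rho(\sigma)=\prod_se^{-P_s(\sigma-s)}\,\detgr\big(C_s+\sigma^2-2s\sigma\big)^{-1}.
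\end{equation}
In particular, $R_\rho$ extends meromorphically to $\bC$.
\end{thm}
\begin{proof}
As $Z$ is compact, all lengths are at least some $\ell_0>0$. For $\ell\leq t$ we have $\varphi_t(\ell)\geq(4\pi t)^{-1/2}e^{-t/4}$. By \eqref{eq:abs} and \eqref{eq:w1}, the sum of $|w_s(\gamma)|$ over the classes with $\ell_{[\gamma]}\leq t$ grows at most exponentially in $t$. Therefore
\[
\Xi_s(z)=\sum_{[\gamma]\neq1}\Tr[\rho(\gamma)]\,w_s(\gamma)\,e^{-z\ell_{[\gamma]}}
\]
converges absolutely for $\Re(z)\gg1$. By \eqref{eq:w2}, so does the series in \eqref{eq:R}, and
\begin{equation}\label{eq:RXi}
R_\rho(\sigma)=\exp\Big(\sum_s\Xi_s(\sigma-s)\Big).
\end{equation}

By \eqref{eq:id} and \eqref{eq:w1}, the trace formula \eqref{eq:selberg} becomes
\[
\Str\big[e^{-t(C_s-s^2)}\big]=r\vol(Z)\sum_jc_{s,j}t^{-j-1/2}+\sum_{[\gamma]\neq1}\Tr[\rho(\gamma)]\,w_s(\gamma)\,\ell_{[\gamma]}\,\varphi_t(\ell_{[\gamma]}).
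\]
Fix a real $z\gg1$. Multiply this identity by $t^{w-1}e^{-tz^2}/\Gamma(w)$ with $\Re(w)\gg1$, integrate over $t>0$, continue in $w$, and differentiate at $w=0$.

The left side gives $-\log\detgr(C_s-s^2+z^2)$. The term $t^{-j-1/2}$ integrates to
\[
z^{2j+1-2w}\,\Gamma(w-j-\tfrac12)/\Gamma(w),
\]
so the first sum gives $P_s(z)$. In the second sum, we have
\[
e^{-\ell^2/4t-tz^2}\leq e^{-z\ell/2}\,e^{-\ell_0^2/8t-tz^2/2},
\]
so sum and integral converge absolutely and locally uniformly for all $w\in\bC$. Since
\[
\int_0^\infty e^{-tz^2}\ell\,\varphi_t(\ell)\,\frac{dt}{t}=e^{-z\ell},
\]
the second sum gives $\Xi_s(z)$. Thus
\[
\Xi_s(z)=-P_s(z)-\log\detgr(C_s-s^2+z^2).
\]
Put $z=\sigma-s$ and use \eqref{eq:RXi}. This proves \eqref{eq:product} for real $\sigma\gg1$, and hence in general.
\end{proof}

\subsection{The behavior at zero}\label{ss:zero}

\begin{proof}[Proof of \eqref{eq:main}]
As $u\to0$, write $\detgr(C_s+u)=A_su^{r_s}(1+\cO(u))$, with $A_s\neq0$. By Proposition \ref{prop:E}(2), we have $r_{-s}=r_s$ and
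\[
\prod_s\detgr(C_s+u)^{-1}=\prod_{i=1}^{\dim Z}\det\big(\Box^Z|_{\Omega^i(Z,F)}+u\big)^{(-1)^ii}.
\]
Comparing leading coefficients gives $\prod_sA_s^{-1}=T(F)^2$. Also $\sum_sP_s(-s)=0$, because $P_s$ is odd and $P_{-s}=P_s$. By \eqref{eq:product}, as $\sigma\to0$,
\[
R_\rho(\sigma)=T(F)^2\,\sigma^{-2r_0}\prod_{s>0}\big((-2s\sigma)(2s\sigma)\big)^{-r_s}\,\big(1+\cO(\sigma)\big).
\]
This is \eqref{eq:main}, with the constants \eqref{eq:Cr}.
\end{proof}

\begin{re}
Suppose that $\delta(G)=1$ and that $G$ has compact center. It is shown in \cite[Section 6]{S18} that a unit vector of $\fb$ acts on $\fn$ by a scalar $|\alpha|$. If $\dim\fn=2l$, then $E_{(l-j)|\alpha|}$ is $(-1)^j$ times the complexification of the representation $\widehat\eta_j$ of that paper. So \eqref{eq:Cr} agrees term by term with the explicit constants of \cite[Section 7]{S18}. Our proof does not need this.
\end{re}

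\section{The acyclic case}\label{sec:acyclic}

It remains to show that $r_s=0$ when $F$ is acyclic. Subsection \ref{ss:spin} recalls the facts we need about spinors. Subsection \ref{ss:small} treats the Casimir operator on small $K$-types, and Subsection \ref{ss:end} applies the result to $E_s$.

\subsection{Spinors}\label{ss:spin}
We regard weights as vectors in the Euclidean space $(\sqrt{-1}\,\ft)^*$. Fix positive roots for $\fk$, with half sum $\varrho_\fk$, and let $V_\lambda$ be the irreducible $\fk$-module of highest weight $\lambda$. The weights $\lambda'$ of $V_\lambda$ lie in the convex hull of $W\lambda$. They satisfy $|\lambda'+\varrho_\fk|\leq|\lambda+\varrho_\fk|$, with equality only for $\lambda'=\lambda$.

Let $\Delta$ be the set of nonzero weights of $\fp_\bC$, counted with multiplicity. Write $\Delta=\Delta^+\sqcup(-\Delta^+)$ in any way. The spin module $S$ of $\fp$ is a $\fk$-module whose weights are the sums $\frac12\sum_{\beta\in\Delta^+}\pm\beta$. As $\fk$-modules, $S\simeq S^*$ and $S\otimes S^*\simeq\Lambda^{\rm even}(\fp^*_\bC)$. The convex hull of the weights of $S$ is the $W$-invariant polytope
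\[
\cP=\Big\{\sum_{\beta\in\Delta^+}c_\beta\beta:\ |c_\beta|\leq\tfrac12\Big\},
\qquad\text{and}\qquad
2\cP=\Big\{\sum_{\beta\in\Delta}c_\beta\beta:\ 0\leq c_\beta\leq1\Big\}.
\]
In particular, $2\cP$ contains all weights of $\Lambda^\bullet(\fp_\bC)$. Following \cite{SV}, we call a $K$-type \emph{small} if its highest weight lies in $2\cP$.

We use two classical results.
\begin{enumerate}
\item[(P)] (Parthasarathy \cite{P}; see \cite[II.6]{BW}.) The number $\kappa=|\nu+\varrho_\fk|^2$ is the same for all highest weights $\nu$ of $S$. If $S\otimes V_\lambda$ integrates to $K$, the formally self-adjoint Dirac operator $D^Z$ on the associated bundle over $Z$, twisted by $F$, satisfies
\[
(D^Z)^2=C^{Z,S\otimes V_\lambda}+|\lambda+\varrho_\fk|^2-\kappa.
\]
\item[(PRV)] (\cite[Theorem 2.1 and its corollaries]{PRV}.) The module $V_\mu\otimes V_\nu^*$ contains $V_\lambda$, where $\lambda$ is the dominant element of $W(\mu-\nu)$.
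\end{enumerate}

\subsection{Small $K$-types}\label{ss:small}
The next lemma is closely related to \cite[Theorem 6.7]{SV}.

\begin{lem}\label{lem:convex}
If $\mu\in2\cP$ is dominant, then $\mu-\nu\in\cP$ for some highest weight $\nu$ of $S$.
\end{lem}
\begin{proof}
Write $\mu=\sum_{\beta\in\Delta}c_\beta\beta$ with $0\leq c_\beta\leq1$ and with $\sum c_\beta$ minimal. The weights with $c_\beta>0$ satisfy no nontrivial linear relation with nonnegative coefficients, since subtracting a small multiple of one would lower $\sum c_\beta$. So some linear form is positive on all of them, and we may take it to be nonzero on every element of $\Delta$. Let $\Delta^+$ consist of the weights on which it is positive. Then $\nu=\frac12\sum_{\beta\in\Delta^+}\beta$ is a vertex of $\cP$, and
\[
\mu-\nu=\sum_{\beta\in\Delta^+}(c_\beta-\tfrac12)\beta\in\cP.
\]

Among the vertices $\nu$ of $\cP$ with $\mu-\nu\in\cP$, choose one that maximizes $\langle\nu,\varrho_\fk\rangle$. Suppose that $\langle\nu,\alpha\rangle<0$ for a positive root $\alpha$, with reflection $s_\alpha\in W$. Since $\langle\mu,\alpha\rangle\geq0$, we have $|\langle\mu-s_\alpha\nu,\alpha\rangle|\leq\langle\mu-\nu,\alpha\rangle$. So $\mu-s_\alpha\nu$ lies on the segment from $\mu-\nu$ to $s_\alpha(\mu-\nu)$, and hence in $\cP$. But $\langle s_\alpha\nu,\varrho_\fk\rangle>\langle\nu,\varrho_\fk\rangle$, a contradiction. Thus $\nu$ is dominant.

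Being a vertex of $\cP$, $\nu$ is an extremal weight of an irreducible summand of $S$. Being dominant, it is the highest weight of that summand.
\end{proof}

\begin{thm}\label{thm:small}
Let $\tau$ be a small $K$-type. Then either $C^{Z,\tau}$ is positive definite, or $\tau$ occurs in $\Lambda^\bullet(\fp_\bC^*)$. In particular, $\ker C^{Z,\tau}=0$ if $H^\bullet(Z,F)=0$.
\end{thm}
\begin{proof}
Let $\mu$ be the highest weight of $\tau$. Take $\nu$ as in Lemma \ref{lem:convex}, and let $\lambda\in\cP$ be the dominant element of $W(\mu-\nu)$. By (PRV), $V_\lambda\subset\tau\otimes S^*$. Hence $\tau\subset S\otimes V_\lambda$. Moreover, $S\otimes V_\lambda$ integrates to $K$, because it is contained in $S\otimes S^*\otimes\tau$.

Every weight $\nu'$ of $S$ satisfies $|\nu'+\varrho_\fk|^2\leq\kappa$, with equality only if $\nu'$ is a highest weight of $S$. Now $\lambda$ is a convex combination of such weights, and the squared norm is strictly convex. So either $|\lambda+\varrho_\fk|^2<\kappa$, or $\lambda$ is a highest weight of $S$.

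In the first case, (P) shows that $C^{Z,S\otimes V_\lambda}$ is positive definite, and so is its direct summand $C^{Z,\tau}$. In the second case,
\[
\tau\subset S\otimes V_\lambda\subset S\otimes S\simeq\Lambda^{\rm even}(\fp_\bC^*).
\]
Then $C^{Z,\tau}$ is a direct summand of $\Box^Z$, and its kernel embeds in $\ker\Box^Z\simeq H^\bullet(Z,F)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{ss:end}
We claim that every $K$-type with nonzero coefficient in $E_s$ is small. Suppose not. Among those that are not small, choose one whose highest weight $\mu$ has maximal norm. Then $\mu$ is not a weight of any small $K$-type, since $2\cP$ is convex and $W$-invariant. Nor is it a weight of any $V_{\mu'}$ with $\mu'\neq\mu$ and $|\mu'|\leq|\mu|$. So $\mu$ occurs in the character of $E_s$. By Proposition \ref{prop:E}(3), $\mu\in2\cP$, a contradiction.

If $H^\bullet(Z,F)=0$, Theorem \ref{thm:small} now gives $r_s=0$ for all $s$. By \eqref{eq:Cr}, $C_\rho=1$ and $r_\rho=0$, and \eqref{eq:main} becomes $R_\rho(0)=T(F)^2$. \qed

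\begin{thebibliography}{MS91}

\bibitem[BM]{BM} D. Barbasch and H. Moscovici, \emph{$L^2$-index and the Selberg trace formula}, J. Funct. Anal. \textbf{53} (1983), 151--201.

\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[B11]{B11} J.-M. Bismut, \emph{Hypoelliptic Laplacian and orbital integrals}, Ann. of Math. Stud. 177, Princeton Univ. Press, 2011.

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BtD]{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of compact Lie groups}, Springer, 1985.

\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

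\bibitem[De]{De} A. Deitmar, \emph{Geometric zeta-functions of locally symmetric spaces}, Amer. J. Math. \textbf{122} (2000), 887--926.

\bibitem[Dod]{Dod} J. Dodziuk, \emph{Maximum principle for parabolic inequalities and the heat flow on open manifolds}, Indiana Univ. Math. J. \textbf{32} (1983), 703--716.

\bibitem[Do]{Do} C.-P. Dong, \emph{Unitary representations with Dirac cohomology: finiteness in the real case}, arXiv:1708.00383.

\bibitem[DKV]{DKV} J. J. Duistermaat, J. A. C. Kolk and V. S. Varadarajan, \emph{Spectra of compact locally symmetric manifolds of negative curvature}, Invent. Math. \textbf{52} (1979), 27--93.

\bibitem[F86]{F86} D. Fried, \emph{Analytic torsion and closed geodesics on hyperbolic manifolds}, Invent. Math. \textbf{84} (1986), 523--540.

\bibitem[F87]{F87} D. Fried, \emph{Lefschetz formulas for flows}, Contemp. Math. \textbf{58}, Part III (1987), 19--69.

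\bibitem[Gi]{Gi} P. B. Gilkey, \emph{Lefschetz fixed point formulas and the heat equation}, in: Partial differential equations and geometry (Park City, 1977), Dekker, 1979, 91--147.

\bibitem[HC]{HC} Harish-Chandra, \emph{Harmonic analysis on real reductive groups I}, J. Funct. Anal. \textbf{19} (1975), 104--204.

\bibitem[HS]{HS} H. Hecht and W. Schmid, \emph{Characters, asymptotics and $\fn$-homology of Harish-Chandra modules}, Acta Math. \textbf{151} (1983), 49--151.

\bibitem[HSU]{HSU} H. Hess, R. Schrader and D. A. Uhlenbrock, \emph{Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds}, J. Differential Geom. \textbf{15} (1980), 27--37.

\bibitem[Kn86]{Kn86} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton Univ. Press, 1986.

\bibitem[Kn02]{Kn02} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

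\bibitem[Ko]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[MS91]{MS91} H. Moscovici and R. J. Stanton, \emph{$R$-torsion and zeta functions for locally symmetric manifolds}, Invent. Math. \textbf{105} (1991), 185--216.

\bibitem[MS18]{MS18} H. Moscovici and R. J. Stanton, \emph{Holomorphic torsion and geometric zeta functions for certain Hermitian locally symmetric manifolds}, arXiv:1802.08886.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem[P]{P} R. Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. \textbf{96} (1972), 1--30.

\bibitem[Sa]{Sa} S. A. Salamanca-Riba, \emph{On the unitary dual of real reductive Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the strongly regular case}, Duke Math. J. \textbf{96} (1999), 521--546.

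\bibitem[SV]{SV} S. A. Salamanca-Riba and D. A. Vogan, \emph{On the classification of unitary representations of reductive Lie groups}, Ann. of Math. \textbf{148} (1998), 1067--1133.

\bibitem[Sat]{Sat} I. Satake, \emph{The Gauss--Bonnet theorem for $V$-manifolds}, J. Math. Soc. Japan \textbf{9} (1957), 464--492.

\bibitem[S18]{S18} S. Shen, \emph{Analytic torsion, dynamical zeta functions, and the Fried conjecture}, Anal. PDE \textbf{11} (2018), 1--74; arXiv:1602.00664.

\bibitem[S20]{S20} S. Shen, \emph{Complex valued analytic torsion and dynamical zeta function on locally symmetric spaces}, arXiv:2009.03427.

\bibitem[S21]{S21} S. Shen, \emph{Analytic torsion, dynamical zeta function, and the Fried conjecture for admissible twists}, Comm. Math. Phys. \textbf{387} (2021), 1215--1255; arXiv:2009.04897.

\bibitem[V]{V} D. A. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. \textbf{120} (1984), 141--187.

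\bibitem[VZ]{VZ} D. A. Vogan and G. J. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. \textbf{53} (1984), 51--90.

\bibitem[Vo]{Vo} A. Voros, \emph{Spectral functions, special functions and the Selberg zeta function}, Comm. Math. Phys. \textbf{110} (1987), 439--465.

\end{thebibliography}

\end{document}
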